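\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}[subsubsection]{Theorem}
\newtheorem{Proposition}[subsubsection]{Proposition}
\newtheorem{Lemma}[subsubsection]{Lemma}
\newtheorem{Corollary}[subsubsection]{Corollary}
\newcommand{\Ebold}{\mathbf{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Mob}{\mathrm{Mob}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\GJdM}{\mathrm{GJdM}}
\newcommand{\Hfrak}{\mathfrak{H}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}

\title[Hessenberg matrices and planar mobiles]{Random Hessenberg matrices are an exact matrix model for planar mobiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abdesselam, Anderson and Miller found planar labeled mobiles in the leading order of the cumulants of a tridiagonalized GUE matrix. We show that plane trees of this kind account for every order and every Dyson index $\beta$, and not only for maps but for all constellations with two prescribed profiles. The $\beta$-deformed count of such constellations, on all surfaces, is a sum over planar mobiles of explicit products of linear factors. The factors involve the usual distance labeling and one new labeling. The proof rests on a Hessenberg matrix with independent entries whose eigenvalues orthogonalize the Jack polynomials. As a byproduct, the Dumitriu--Edelman bidiagonal model extends from one Gaussian matrix to a product of any number of them.
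\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\theta\in S_n$ have $\ell$ cycles, and let $\Map_n(\theta)$ be the set of half-edge-labeled planar maps with vertex rotation $\theta$. By studying the joint cumulants of traces of a tridiagonalized GUE matrix to leading order, Abdesselam, Anderson and Miller \cite[Thm.~1.2.5]{AAM} proved that
\begin{equation}\label{eq:AAM}
\left(\tfrac n2-\ell+2\right)|\Map_n(\theta)|=|\GJdM_n(\theta)|.
\end{equation}
Here $\GJdM_n(\theta)$ is a set of colored plane trees, equivalent to the labeled mobiles of Bouttier, Di Francesco and Guitter \cite{BDG}. They asked what the remaining orders of their expansion count, and whether further labelings would turn up there. Buc-d'Alch\'e \cite{Buc} has since expanded the same cumulants to all orders and for all $\beta$. His sum runs over labeled maps of arbitrary genus rather than over trees.

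Our aim is to show that trees suffice, in a much wider setting. We treat the whole family of polynomials of Chapuy and Do\l{}\k{e}ga \cite{CD}. These count branched coverings with two prescribed ramification profiles and any number of further branch points, on all surfaces, with a weight depending on $\beta$. Maps are the case in which one profile is $(2,\dots,2)$ and there is one further branch point.

The argument has three steps.
\begin{enumerate}
\item[(I)] We construct a random Hessenberg matrix whose joint cumulants are the polynomials in question. This takes up \S\ref{sec:Krylov} and \S\ref{sec:Hessenberg}.
\item[(II)] We integrate by parts one matrix entry at a time, which generates plane trees with matched buds (\S\ref{sub:IBP}).
\item[(III)] We sum out the matchings. What remains is a product formula on plane trees (\S\ref{sub:closing}).
\end{enumerate}
The outcome, Theorem \ref{thm:main}, has the following features.
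\begin{itemize}
\item It is an identity of polynomials, valid for all genera and all $\beta$ at once.
\item In suitable variables $\eps_1,\eps_2$ it has no cancellation.
\item Identity \eqref{eq:AAM} is the constant term of a special case (\S\ref{sub:recovery}).
\end{itemize}
Step (I) also gives a sparse model for products of Gaussian matrices (Theorem \ref{thm:product}).

\subsection{Table of notation}

\subsubsection{General notation}
We fix an integer $m\ge1$ and variables $u=(u_0,\dots,u_{m-1})$, and we put $\one=(1,\dots,1)$ and $\alpha=2/\beta$. The $(i,j)$-entry of a matrix $A$ is $A(i,j)$, and indices start at $0$. A \emph{standard} Gaussian matrix or vector has independent centered Gaussian entries of mean square modulus $1$. Complex Gaussian variables are circularly symmetric.

\subsubsection{Jack polynomials}
For partitions and symmetric functions we follow \cite{Mac}. Let $J_\nu$ be the integral Jack polynomial of parameter $\alpha$, and let $j_\nu$ be its squared norm. For a square matrix $Y$, we write $J_\nu(Y)$ for $J_\nu$ evaluated at the eigenvalues. Put
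\[
[x]_\nu=\prod_{(i,j)\in\nu}\bigl(x+\alpha(j-1)-(i-1)\bigr),
\]
which is the value of $J_\nu$ when all power sums equal $x$. For two sequences $p,q$ of power sums we have the Cauchy identity \cite[VI.10]{Mac}
\begin{equation}\label{eq:Cauchy}
\exp\sum_{k\ge1}\frac{p_kq_k}{\alpha k}=\sum_\nu\frac{J_\nu(p)J_\nu(q)}{j_\nu}.
\end{equation}

\subsection{A statement of the main result}

\subsubsection{The polynomials $H_{\lambda,\mu}$ and $\Hfrak_{\lambda,\mu}$}
Define $\tau$ and $H_{\lambda,\mu}$ by
\begin{gather}
\tau=\sum_\nu\frac{J_\nu(p)J_\nu(q)}{j_\nu}\prod_{i=0}^{m-1}[u_i]_\nu,\\
\label{eq:Hdef}
\alpha\sum_{k\ge1}kp_k\frac{\partial}{\partial p_k}\log\tau=\sum_{n\ge1}\ \sum_{\lambda,\mu\vdash n}H_{\lambda,\mu}(u;\alpha)\,p_\lambda q_\mu .
\end{gather}
By \cite[Thm.~1.1]{CD},
\begin{equation}\label{eq:CD}
H_{\lambda,\mu}(u;\alpha)=\sum_C(\alpha-1)^{\vartheta(C)}\prod_{i=0}^{m-1}u_i^{v_i(C)}.
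\end{equation}
The sum is over rooted connected $m$-constellations $C$ with profiles $\lambda,\mu$. Equivalently, it is over rooted generalized coverings of the sphere with $m+2$ branch points, the first two having profiles $\lambda,\mu$ and the others having $v_0(C),\dots,v_{m-1}(C)$ preimages. The integer $\vartheta(C)\ge0$ vanishes exactly when $C$ is orientable. So $\alpha=1$ counts orientable constellations, and $\alpha=2$ counts all of them. For $m=1$ and $\mu=(2^{n/2})$, these are the rooted maps with vertex degrees $\lambda$, and $u_0$ marks faces.

Put
\[
d=mn-\ell(\lambda)-\ell(\mu)+2 .
\]
The Euler characteristic satisfies $2-\chi(C)=d-\sum_iv_i(C)$. We homogenize by setting
\[
\Hfrak_{\lambda,\mu}(u;\eps_1,\eps_2)=(-\eps_1)^d\,H_{\lambda,\mu}\left(-\frac u{\eps_1};-\frac{\eps_2}{\eps_1}\right).
\]
Thus $\Hfrak_{\lambda,\mu}(u;-1,\alpha)=H_{\lambda,\mu}(u;\alpha)$, and the part of degree $2g$ in $(\eps_1,\eps_2)$ comes from surfaces of Euler characteristic $2-2g$.

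\subsubsection{Paths and their words}
A \emph{level} is a nonnegative integer. A \emph{rise} is a pair of levels $(s-1,s)$. A \emph{fall} is a pair of levels $(s,r)$ with $r\le s$ and $r\equiv s+1\pmod m$. (For $m=1$ this includes the flat steps $(s,s)$.) A \emph{path} is a finite sequence of levels in which each step is a rise or a fall. The length of a closed path is a multiple of $m$.

We use a \emph{letter} $\gamma_s$ for each rise $(s-1,s)$, and two \emph{conjugate} letters $\zeta_f,\bar\zeta_f$ for each fall $f$. The \emph{white word} $w_\circ(\omega)$ of a path $\omega$ lists its steps in order, using the letters $\gamma_s$ and $\zeta_f$. The \emph{black word} $w_\bullet(\omega)$ lists only its falls, using the letters $\bar\zeta_f$.

\subsubsection{Mobiles}
Consider a finite rooted plane tree in which each node is \emph{white}, \emph{black} or \emph{terminal}, and each node other than the root carries a letter. Terminal nodes have no children. A white (resp.\ black) node carries a path, and its children, read from left to right, spell the white (resp.\ black) word of that path. We impose the following rules.
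\begin{enumerate}
\item[(M1)] The root is white. Its path is closed, has positive length, and starts at a multiple of $m$.
\item[(M2)] A nonterminal node with letter $\gamma_s$ is white. Its path is closed and ends with the rise $(s-1,s)$.
\item[(M3)] Let $f=(s,r)$ be a fall. A nonterminal node with letter $\zeta_f$ is black, and one with letter $\bar\zeta_f$ is white. In both cases its path runs from $r$ to $s$, and so is closed by appending $f$.
\end{enumerate}
Each nonterminal node thus has a closed path, of length $mk$ say, and we call $k$ its \emph{degree}. Terminal nodes with a letter $\gamma_s$ are \emph{labeled vertices}. The other terminal nodes are \emph{buds}, and each bud is marked as \emph{opening} or \emph{closing}.

For a node $y$, let $L(y)$ consist of the siblings to the left of $y$ and all their descendants. If $y$ is a closing bud with letter $z$, put
\begin{align*}
a(y)={}&|\{\text{opening buds in $L(y)$ with letter $\bar z$}\}|\\
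&-|\{\text{closing buds in $L(y)$ with letter $z$}\}|.
\end{align*}
The last rule is as follows.
\begin{enumerate}
\item[(M4)] Every closing bud has $a(y)\ge1$. For each $z$, there are as many closing buds with letter $z$ as opening buds with letter $\bar z$.
\end{enumerate}
A tree obeying (M1)--(M4) is a \emph{mobile}. Its \emph{type} is the pair $(\lambda,\mu)$ of partitions formed by the degrees of its white and black nodes.

Let $\Mob(\lambda,\mu)$ be the set of mobiles of type $(\lambda,\mu)$ that visit some level less than $m$. Let $\Mob^0(\lambda,\mu)$ be the subset in which the path of the root starts at $0$. Both sets are finite, because every path shares a level with the path of the parent node.

\subsubsection{The two labelings and the weight}
Let $v$ be a labeled vertex with letter $\gamma_s$. Write $s=m\,h(v)+c(v)$ with $0\le c(v)<m$, and put
\[
a(v)=|\{\text{nodes $y$ with letter $\gamma_s$ such that $v\in L(y)$}\}|.
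\]
For $m=1$, the label $h$ is the usual distance label. The label $a$ is the new one. The \emph{weight} of a mobile $T$ is
\[
\wt(T)=\prod_{v\text{ labeled vertex}}\bigl(u_{c(v)}+\eps_1h(v)+\eps_2a(v)\bigr)\prod_{y\text{ closing bud}}\eps_2\,a(y).
\]

\begin{Theorem}\label{thm:main}
For all $m,n\ge1$ and all $\lambda,\mu\vdash n$ we have
\begin{align}
\label{eq:main1}
\Hfrak_{\lambda,\mu}(u;\eps_1,\eps_2)&=u_0\sum_{T\in\Mob^0(\lambda,\mu)}\wt(T),\\
\label{eq:main2}
\frac{\Hfrak_{\lambda,\mu}(u+\eps_1\one;\eps_1,\eps_2)-\Hfrak_{\lambda,\mu}(u;\eps_1,\eps_2)}{\eps_1}&=\sum_{T\in\Mob(\lambda,\mu)}\wt(T).
\end{align}
\end{Theorem}

\begin{Corollary}\label{cor:main}
Let $\lambda,\mu\vdash n$.
\begin{enumerate}
\item[(i)] $\Hfrak_{\lambda,\mu}$ is a polynomial in $u,\eps_1,\eps_2$ with nonnegative integer coefficients, and it is symmetric in $\eps_1,\eps_2$.
\item[(ii)] The number of rooted orientable $m$-constellations of genus $g$ with profiles $\lambda,\mu$ is the coefficient of $t^{2g}$ in
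\[
\sum_{T\in\Mob^0(\lambda,\mu)}\ \prod_v\bigl(1+t(a(v)-h(v))\bigr)\prod_y t\,a(y).
\]
\item[(iii)] The number of rooted $m$-constellations on the projective plane with profiles $\lambda,\mu$ is $\sum_T\sum_vh(v)$, where $T$ runs over the members of $\Mob^0(\lambda,\mu)$ without buds.
\end{enumerate}
\end{Corollary}

\noindent The positivity in (i) is of a different kind from that in \eqref{eq:CD}. After homogenization, \eqref{eq:CD} gives positivity in $\eps_1+\eps_2$ and $-\eps_1$.

\subsubsection{Example}
Take $m=1$, $\lambda=(4)$ and $\mu=(2,2)$. The root paths $01210$ and $01010$ give one mobile each. The paths $00010$, $00100$, $01000$ and $01110$ give one mobile each, with a pair of buds. The path $00000$ gives two mobiles, of weights $\eps_2^2$ and $2\eps_2^2$. Hence
\[
\Hfrak_{\lambda,\mu}=u\bigl[(u+\eps_1)(u+2\eps_1)+(u+\eps_1)(u+\eps_1+\eps_2)+4\eps_2(u+\eps_1)+3\eps_2^2\bigr].
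\]
At $(\eps_1,\eps_2)=(-1,1)$ this is the GUE moment $2u^3+u$. At $(-1,2)$ it is the GOE moment $2u^3+5u^2+5u$.

\subsection{The matrix models}

\subsubsection{The Hessenberg matrix}\label{subsub:model}
Let $N$ be a positive integer. Suppose that $\alpha>0$, $u_0=N$, and $u_i>N-1$ for $0<i<m$. For $s=mh+c$ with $0\le c<m$, put $x_s=u_c-h$. We turn the letters on the levels $0,\dots,mN-1$ into independent random variables:
\begin{itemize}
\item $\gamma_s$ is gamma distributed with shape $x_s/\alpha$ and scale $\alpha$;
\item $\zeta_f$ is centered complex Gaussian with $\Ebold|\zeta_f|^2=\alpha$, and $\bar\zeta_f$ is its conjugate.
\end{itemize}
Let $Z$ be the $mN$-by-$mN$ matrix with $Z(s,s-1)=\sqrt{\gamma_s}$, with $Z(r,s)=\zeta_f$ for each fall $f=(s,r)$, and with zeros elsewhere. Let $Y$ be the $N$-by-$N$ submatrix of $Z^m$ on the indices divisible by $m$. Both matrices are upper Hessenberg, and $Y=Z$ if $m=1$.

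\begin{Theorem}\label{thm:model}
For all partitions $\nu,\tilde\nu$ we have
\begin{equation}\label{eq:orth}
\Ebold\bigl[J_\nu(Y)\overline{J_{\tilde\nu}(Y)}\bigr]=\delta_{\nu\tilde\nu}\,j_\nu\prod_{i=0}^{m-1}[u_i]_\nu .
\end{equation}
Moreover, if $\Phi$ is a polynomial in the traces of powers of $Y$ and their conjugates, then for $k\ge1$
\begin{equation}\label{eq:root}
\Ebold[\Phi\,\tr Y^k]=N\,\Ebold[\Phi\,Y^k(0,0)].
\end{equation}
\end{Theorem}

\subsubsection{The bidiagonal matrices}
Now let $m\ge2$. Define $N$-by-$N$ bidiagonal matrices $L,U_1,\dots,U_{m-1}$ by
\[
L(h,h)=1,\quad L(h,h-1)=\gamma_{mh},\quad U_i(h,h)=\gamma_{mh+i},\quad U_i(h-1,h)=1,
\]
and put $B=LU_{m-1}\cdots U_1$.

\begin{Theorem}\label{thm:product}
For every $\beta>0$, the eigenvalues of $B$ are real and positive, and
\[
\Ebold J_\nu(B)=\prod_{i=0}^{m-1}[u_i]_\nu\quad\text{for all $\nu$.}
\]
Suppose further that $\beta\in\{1,2\}$ and that the $u_i$ are integers. Let $X=X_{m-1}\cdots X_1$, where the $X_i$ are independent standard Gaussian $u_i$-by-$u_{i-1}$ matrices, real if $\beta=1$ and complex if $\beta=2$. Then the spectrum of $B$ has the same law as that of $X^*X$.
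\end{Theorem}

\noindent For $m=2$ this is the Laguerre model of Dumitriu and Edelman \cite{DE}. For $m\ge3$ we have not found it in the literature, even at $\beta=2$.

\subsection{Recovery of \eqref{eq:AAM} from Theorem \ref{thm:main}}\label{sub:recovery}
Take $m=1$ and $\mu=(2^{n/2})$, and let $\theta$ have cycle type $\lambda$. Put $u_0=1$ and $\eps_1=\eps_2=0$ in the polynomial identity \eqref{eq:main2}. The left side becomes $d=\frac n2-\ell+2$ times the number of rooted planar maps with vertex degrees $\lambda$. That number is $\frac n{z_\lambda}|\Map_n(\theta)|$. The right side counts the members of $\Mob(\lambda,\mu)$ without buds.

In such a mobile every black node has degree $2$, so every fall is $(s,s-1)$ or $(s,s)$. A fall of the first kind gives a childless black node, which we call green. A fall of the second kind gives a black node joining two white nodes, which we call blue.

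By (M2), the last child of a white node with letter $\gamma_s$ again has letter $\gamma_s$. So the nodes with letters $\gamma$ form chains, each ending at a labeled vertex. Replace each chain by one red vertex, joined in order to the parents of the members of the chain.

The result is a plane tree with a root edge, in which each white vertex has as many red neighbors as green ones. The construction is reversible, since the levels are determined by their increments and their minimum. These are the four-colored trees of \cite[\S1.6]{AAM}, rooted instead of edge-labeled, and there are $\frac n{z_\lambda}|\GJdM_n(\theta)|$ of them. This proves \eqref{eq:AAM}.

\subsection{Relation to earlier work}

\subsubsection{Notes and references}
The closest earlier result is that of Buc-d'Alch\'e \cite{Buc}, which concerns the case $m=1$, $\mu=(2^{n/2})$ and has no reduction to trees. For $\beta=2$, the method of orthogonal polynomials leads to sums over trees with product weights. Fusy and Guitter \cite{FG} explained such weights, for Eulerian maps and regular bipartite maps, by counting matchings of the leaves of blossoming trees. Step (III) uses the same device. The encoding of mobiles by paths comes from \cite{BDG}; see also \cite{BEGO}. Our buds play the role of the back edges of a depth-first search, as in \cite{GW}.

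The reduction to Hessenberg form follows Trotter \cite{Tro} and \cite{DE}. Proposition \ref{prop:EK} is a form of the Etingof--Kirillov description \cite{EK} of Jack polynomials by intertwiners, and we include a direct proof. For $m=1$ and integer $1/\alpha$, the biased Gaussian measure of \S\ref{sub:bias} is that of Polychronakos' quantum Hall matrix model \cite{Pol}, whose Jack basis is described in \cite{KS}. The interleaved order of the parameters $x_s$ was suggested by the branched continued fractions of \cite{PSZ}.

\subsubsection{What is not proved}
Two stronger statements remain out of reach here.

First, we prescribe only two profiles. We do not know whether Corollary \ref{cor:main}(i) holds with three, which is the setting of the $b$-conjecture of Goulden and Jackson \cite{GJ}.

Second, isolating one orientable genus as in Corollary \ref{cor:main}(ii) introduces signs. The simplest conceivable sign-free extension of \eqref{eq:AAM} is false: no nonnegative weight on $\GJdM_n(\theta)$, depending only on the multiset of red labels, counts toroidal maps with a marked face.

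Indeed, for $\theta$ of type $(4)$ or $(3,3)$ each tree has two red vertices, and each toroidal map has one face. For type $(4)$ there are $2$ trees with equal labels, $4$ with labels differing by one, and $1$ toroidal map. For type $(3,3)$ these numbers are $18$, $18$ and $3$. The equations $2w_0+4w_1=1$ and $18w_0+18w_1=3$ force $w_0=-\frac16$.

\section{Jack polynomials and the Krylov determinant}\label{sec:Krylov}

In this section $l\ge0$ is an integer and $\alpha=1/(l+1)$. Partitions have at most $N$ parts and are ordered lexicographically. We put $\rho=(N-1,\dots,1,0)$.

\subsection{Polynomial functions of a matrix}

\subsubsection{The spaces $R_\sigma$}
Let $\pi_\sigma$ be the irreducible polynomial representation of $GL_N(\CC)$ with highest weight $\sigma$, and let $R_\sigma$ be the span of its matrix coefficients. The polynomial functions of an $N$-by-$N$ matrix form the direct sum of the $R_\sigma$. We use three standard facts.
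\begin{enumerate}
\item[(R1)] $R_\sigma$ is stable under conjugation of the argument, and $R_\sigma R_{\tilde\sigma}$ lies in the sum of the $R_\eta$ with $\eta\le\sigma+\tilde\sigma$.
\item[(R2)] If $\Psi\in R_\sigma$ and $g\in GL_N(\CC)$, then $\Psi(g\,\mathrm{diag}(x)g^{-1})$ contains only monomials $x^\eta$ with $\eta\le\sigma$.
\item[(R3)] The spaces $R_\sigma$ are mutually orthogonal for Haar measure on $U(N)$.
\end{enumerate}

\subsubsection{Bi-invariant random matrices}
Let $G$ be a random matrix with moments of all orders, whose law is invariant under left and right multiplication by $U(N)$. By Schur's lemma, $\Ebold[\pi_\sigma(G)\pi_\sigma(G)^*]$ is a scalar, namely
\[
w_\sigma(G)=\Ebold s_\sigma(GG^*)/s_\sigma(I_N).
\]
Hence $w_\sigma(G_2G_1)=w_\sigma(G_2)w_\sigma(G_1)$ for independent $G_1,G_2$. Replace $G$ by $UGV$, with $U,V$ independent and Haar distributed, and apply Schur orthogonality. This gives, for $\Psi\in R_\sigma$ and $\tilde\Psi\in R_{\tilde\sigma}$,
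\begin{equation}\label{eq:Schur}
\Ebold\bigl[\Psi(G)\overline{\tilde\Psi(G)}\bigr]=\delta_{\sigma\tilde\sigma}\,w_\sigma(G)\int_{U(N)}\Psi\,\overline{\tilde\Psi}.
\end{equation}

\subsubsection{Two quoted formulas}
Let $X$ be a standard Gaussian matrix, and let $A,C$ be self-adjoint. By \cite{HSS},
\begin{equation}\label{eq:HSS}
\Ebold J_\nu(AXCX^*)=J_\nu(A)J_\nu(C),
\end{equation}
where the Jack parameter is $2$ in the real case and $1$ in the complex case. Padding with zeros shows that $X$ may be rectangular.

In particular, a standard complex Gaussian $N$-by-$N$ matrix $G$ has $w_\sigma(G)=\prod_{i=1}^N(\sigma_i+N-i)!/(N-i)!$. Biasing its law by $|\det G|^{2a}$, for an integer $a\ge0$, shifts every $\sigma_i$ by $a$. After this bias,
\begin{equation}\label{eq:w}
w_\sigma(G)=\prod_{i=1}^N\frac{(\sigma_i+a+N-i)!}{(a+N-i)!}.
\end{equation}

Let $\Delta$ be the Vandermonde determinant. Let $\langle\cdot,\cdot\rangle'$ be the scalar product given by the probability measure proportional to $|\Delta(x)|^{2/\alpha}$ on the torus $|x_1|=\dots=|x_N|=1$. By \cite[VI.(10.36)--(10.37)]{Mac},
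\begin{equation}\label{eq:torus}
\langle J_\nu,J_{\tilde\nu}\rangle'=\delta_{\nu\tilde\nu}\,j_\nu\,\frac{[N]_\nu}{[N-1+\alpha]_\nu}.
\end{equation}

\subsection{The Krylov determinant}

\subsubsection{Definition}
For a matrix $Y$ and a vector $v$, put
\[
D(Y,v)=\det(v,Yv,\dots,Y^{N-1}v).
\]
Let $e$ be the first basis vector of $\CC^N$, and write $D(Y)=D(Y,e)$.

If $Y$ is unitary with eigenvalues $x$, and $e$ has coordinates $v_i$ in an orthonormal eigenbasis, then $|D(Y)|=|\Delta(x)|\prod_i|v_i|$. Under Haar measure the $|v_i|$ are independent of $x$. By the Weyl integration formula, for symmetric polynomials $F,\tilde F$,
\begin{equation}\label{eq:Weyl}
\int_{U(N)}|D|^{2l}F\overline{\tilde F}=\langle F,\tilde F\rangle'\int_{U(N)}|D|^{2l}.
\end{equation}

\begin{Proposition}\label{prop:EK}
The function $D^lJ_\nu$ belongs to $R_{\nu+l\rho}$.
\end{Proposition}

\begin{proof}
Let $W$ be the space of polynomials $\Psi$ such that $\Psi(gYg^{-1})=(\det g)^l\Psi(Y)$ whenever $ge=e$. It contains $D^lF$ for every symmetric polynomial $F$ of the eigenvalues.

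Conversely, suppose that $D(Y)\ne0$. The matrix $K=(e,Ye,\dots,Y^{N-1}e)$ fixes $e$, and $K^{-1}YK$ is the companion matrix $C$ of the characteristic polynomial of $Y$. So $\Psi(Y)=D(Y)^l\Psi(C)$ for $\Psi\in W$. Thus $W$ consists exactly of the functions $D^lF$. By (R1), $W$ is stable under projection onto each $R_\sigma$.

The identity
\[
e\wedge Ye\wedge\dots\wedge Y^re=e\wedge(\Lambda^rY)(e\wedge Ye\wedge\dots\wedge Y^{r-1}e)
\]
shows that $D\in R_{(1)}R_{(1^2)}\cdots R_{(1^{N-1})}$. Also $\tr\Lambda^rY\in R_{(1^r)}$. Let $E_\nu$ be the product of the elementary symmetric polynomials indexed by the column lengths of $\nu$. Its leading monomial is $x^\nu$. By (R1), $D^lE_\nu$ lies in the sum of the $R_\sigma$ with $\sigma\le\nu+l\rho$. Write its component in $R_{\nu+l\rho}$ as $D^lF_\nu$.

Choose $g$ with $g^{-1}e=(1,\dots,1)$. Then $D(g\,\mathrm{diag}(x)g^{-1})$ is a nonzero multiple of $\Delta(x)$, whose leading monomial is $x^\rho$. Applying (R2) to $D^l(E_\nu-F_\nu)$ shows that $F_\nu$ has leading monomial $x^\nu$, with coefficient $1$.

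The $F_\nu$ are homogeneous, and they are orthogonal for $\langle\cdot,\cdot\rangle'$ by (R3) and \eqref{eq:Weyl}. The monic Jack polynomials share these properties. By uniqueness in the Gram--Schmidt process, $F_\nu$ is a nonzero multiple of $J_\nu$.
\end{proof}

\begin{Lemma}\label{lem:sphere}
Fix a matrix $Y$, and let $v$ be uniform on the unit sphere of $\CC^N$. Then for $k\ge0$,
\[
N\,\Ebold\bigl[v^*Y^kv\,|D(Y,v)|^{2l}\bigr]=\tr Y^k\cdot\Ebold|D(Y,v)|^{2l}.
\]
\end{Lemma}

\begin{proof}
Put $A=Y^k$. Since $A$ commutes with $Y$, we have $D(Y,e^{tA}z)=e^{t\tr A}D(Y,z)$. Therefore $\sum_i(Az)_i\,\partial D/\partial z_i=(\tr A)D$.

Let $z$ be a standard complex Gaussian vector. Integration by parts gives
\[
\Ebold\bigl[z^*Az\,|D|^{2l}\bigr]=\sum_i\Ebold\,\frac{\partial}{\partial z_i}\bigl((Az)_iD^l\bar D^l\bigr)=(l+1)\tr A\cdot\Ebold|D|^{2l}.
\]
The integrand on the left is homogeneous in $z$, of a degree that does not depend on $k$. So its average over the sphere is $\tr A$ times a quantity that does not depend on $k$. Comparing with $k=0$ finishes the proof.
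\end{proof}

\section{Proof of Theorem \ref{thm:model}}\label{sec:Hessenberg}

\subsection{Traces as sums over paths}

\subsubsection{The polynomials $\Acal_k$, $\Acal_k^0$ and $\Bcal_k$}
We keep the setting of \S\ref{subsub:model}, confine paths to levels below $mN$, and read words as monomials. Put
\[
\Acal_k=\frac1m\sum_\omega w_\circ(\omega),\qquad \Bcal_k=\frac1m\sum_\omega w_\bullet(\omega),
\]
where $\omega$ runs over the closed paths of length $mk$. Rotating paths shows that $\Acal_k$ is also the sum of $w_\circ(\omega)$ over those $\omega$ that start at a multiple of $m$. Let $\Acal_k^0$ be the sum over those that start at $0$.

\begin{Lemma}\label{lem:gauge}
The expectation of a polynomial in the variables $\tr Y^k$, $Y^k(0,0)$ and $\overline{\tr Y^k}$ is unchanged when they are replaced by $\Acal_k$, $\Acal_k^0$ and $\Bcal_k$, respectively. In particular, it is a polynomial in $\alpha,u_1,\dots,u_{m-1}$.
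\end{Lemma}

\begin{proof}
Expand a monomial in these variables as a sum over two families of closed paths, one for the entries of $Z$ and one for their conjugates. Before and after the replacement, a term has mean zero unless every fall occurs equally often in the two families.

A closed path uses the rise $(s-1,s)$ once for each of its falls $(s',r)$ with $r<s\le s'$. So in the surviving terms every rise also occurs equally often in the two families. We may therefore move all the factors $\sqrt{\gamma_s}$ to the first family, which is the stated replacement.

The last assertion follows from $\Ebold\gamma_s^r=x_s(x_s+\alpha)\cdots(x_s+(r-1)\alpha)$ and $\Ebold|\zeta_f|^{2r}=r!\,\alpha^r$.
\end{proof}

\subsection{A biased product of Gaussian matrices}\label{sub:bias}

\subsubsection{Special values of the parameters}
Choose integers $l,a_1,\dots,a_{m-1}\ge0$, and put
\begin{equation}\label{eq:special}
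\alpha=\frac1{l+1},\qquad u_i=N-1+\alpha(a_i+1)\quad(0<i<m).
\end{equation}
Let $G_1,\dots,G_m$ be independent standard complex Gaussian $N$-by-$N$ matrices, and put $M=G_m\cdots G_1$. We call their joint law \emph{biased} when it is multiplied by
\begin{equation}\label{eq:bias}
|D(M)|^{2l}\prod_{i=1}^{m-1}|\det G_i|^{2a_i}
\end{equation}
and normalized.

\begin{Proposition}\label{prop:Arnoldi}
Under the biased law, there is a random orthonormal basis beginning with $e$ in which the matrix of $\alpha^{m/2}M$ has the law of $Y$.
\end{Proposition}

\begin{proof}
Let $V_i$, for $i\in\mathbb Z/m$, be copies of $\CC^N$. Let $\mathbf G$ be the operator on their orthogonal sum that maps $V_{i-1}$ to $V_i$ by $G_i$. Starting from $\xi_0=e\in V_0$, let $\xi_{s+1}\in V_{s+1}$ be the normalized component of $\mathbf G\xi_s$ orthogonal to $\xi_0,\dots,\xi_s$. Let $g_{s+1}$ be the squared norm of that component.

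Consider first the unbiased law. The vector $\xi_s$ is determined by $\mathbf G\xi_0,\dots,\mathbf G\xi_{s-1}$ and is orthogonal to $\xi_0,\dots,\xi_{s-1}$. So, given those images, $\mathbf G\xi_s$ is a standard Gaussian vector in $V_{s+1}$. Among $\xi_0,\dots,\xi_s$, exactly $\lfloor(s+1)/m\rfloor$ lie in $V_{s+1}$.

It follows that in the basis $\xi_0,\dots,\xi_{mN-1}$, the matrix of $\mathbf G$ has the shape of $Z$ and has independent entries. The entries at falls are standard Gaussian. The subdiagonal entries are $\sqrt{g_s}$, where $g_s$ is gamma distributed with scale $1$ and shape $N-\lfloor s/m\rfloor$.

The vector $M^je$ has coordinate $\sqrt{g_1\cdots g_{mj}}$ along $\xi_{mj}$ and none along later vectors. For $0<i<m$, the matrix of $G_i$ is triangular. Hence
\[
|D(M)|^2=\prod_{s=1}^{mN-1}g_s^{\,N-\lceil s/m\rceil},\qquad |\det G_i|^2=\prod_{s\equiv i\bmod m}g_s .
\]
So the bias \eqref{eq:bias} preserves independence and changes only the shapes of the $g_s$. For $s=mh$, the new shape is $(l+1)(N-h)$. For $s=mh+i$ with $0<i<m$, it is $(l+1)(N-1-h)+a_i+1$. In both cases this equals $x_s/\alpha$.

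Thus the matrix of $\sqrt\alpha\,\mathbf G$ has the law of $Z$. Finally, $M$ is the restriction of $\mathbf G^m$ to $V_0$.
\end{proof}

\subsubsection{Proof of \eqref{eq:orth} at the special values}
If $\nu$ or $\tilde\nu$ has more than $N$ parts, both sides vanish. Assume otherwise. Bias the law first by the determinants alone. The $G_i$ then remain independent and bi-invariant.

By Propositions \ref{prop:EK} and \ref{prop:Arnoldi} and formulas \eqref{eq:Schur} and \eqref{eq:Weyl}, the left side of \eqref{eq:orth} equals
\[
\delta_{\nu\tilde\nu}\,\langle J_\nu,J_\nu\rangle'\prod_{i=1}^m\alpha^{|\nu|}\frac{w_{\nu+l\rho}(G_i)}{w_{l\rho}(G_i)} .
\]
Put $a_m=0$. By \eqref{eq:w}, the $i$th factor of the product is
\[
\prod_{(r,j)\in\nu}\alpha\bigl((l+1)(N-r)+a_i+j\bigr)=[N-1+\alpha(a_i+1)]_\nu .
\]
For $i<m$ this is $[u_i]_\nu$. For $i=m$ it cancels the denominator in \eqref{eq:torus}. This proves \eqref{eq:orth} when \eqref{eq:special} holds.

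\subsubsection{Proof of \eqref{eq:root} at the special values}
When the law is biased by the determinants alone, $M$ is invariant in law under unitary conjugation. So in the expectation of $\Phi\cdot e^*M^ke\cdot|D(M,e)|^{2l}$ we may replace $e$ by an independent uniform unit vector. Lemma \ref{lem:sphere} and Proposition \ref{prop:Arnoldi} now give \eqref{eq:root}.

\subsubsection{Interpolation}
Fix $N$. By Lemma \ref{lem:gauge}, both sides of \eqref{eq:orth} and \eqref{eq:root} are polynomial in $u_1,\dots,u_{m-1}$ and rational in $\alpha$. The points \eqref{eq:special} are Zariski dense. So both identities hold in general. \qed

\section{Proof of Theorem \ref{thm:main}}

\subsection{Integration by parts}\label{sub:IBP}

\subsubsection{The perturbed expectation}
We keep the setting of \S\ref{subsub:model}, with all paths confined to levels below $mN$. For a polynomial $F$ in the letters, put
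\[
S=\sum_{k\ge1}\frac{p_k\Acal_k+q_k\Bcal_k}{k},\qquad \langle F\rangle=\frac{\Ebold[Fe^{S/\alpha}]}{\Ebold[e^{S/\alpha}]},
\]
as formal power series in $p$ and $q$. By \eqref{eq:Cauchy}, \eqref{eq:orth} and Lemma \ref{lem:gauge},
\begin{equation}\label{eq:tau}
\tau=\Ebold[e^{S/\alpha}].
\end{equation}
Together with \eqref{eq:Hdef} and \eqref{eq:root}, this gives
\begin{equation}\label{eq:Hbracket}
\sum_{\lambda,\mu}H_{\lambda,\mu}(u;\alpha)\,p_\lambda q_\mu=\sum_kp_k\langle\Acal_k\rangle=N\sum_kp_k\langle\Acal_k^0\rangle .
\end{equation}

\subsubsection{The recursion}
Let $z$ be one of the letters $\zeta_f,\bar\zeta_f$. For polynomials $F$ we have
\[
\Ebold[\gamma_sF]=x_s\Ebold F+\alpha\Ebold[\gamma_s\partial_{\gamma_s}F],\qquad \Ebold[zF]=\alpha\Ebold[\partial_{\bar z}F].
\]
Hence for every word $w$,
\begin{align}
\label{eq:SD1}
\langle\gamma_sw\rangle&=(x_s+\alpha\deg_{\gamma_s}w)\langle w\rangle+\langle(\gamma_s\partial_{\gamma_s}S)\,w\rangle,\\
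\label{eq:SD2}
\langle zw\rangle&=\alpha\langle\partial_{\bar z}w\rangle+\langle(\partial_{\bar z}S)\,w\rangle .
\end{align}
To compute the derivatives of $S$, rotate each closed path so that the differentiated step comes last. This cancels the factor $1/(mk)$. For $f=(s,r)$ we obtain
\begin{equation}\label{eq:dS}
\begin{gathered}
\gamma_s\partial_{\gamma_s}S=\sum_k\sum_\omega p_k\,w_\circ(\omega),\\
\partial_{\zeta_f}S=\sum_k\sum_{\omega'}p_k\,w_\circ(\omega'),\qquad
\partial_{\bar\zeta_f}S=\sum_k\sum_{\omega'}q_k\,w_\bullet(\omega').
\end{gathered}
\end{equation}
Here $\omega$ runs over closed paths of length $mk$ ending with $(s-1,s)$, and $\omega'$ runs over paths of length $mk-1$ from $r$ to $s$. These are the paths allowed by (M2) and (M3).

\subsubsection{Closed forests}
A \emph{forest on a word $w$} is a sequence of plane trees whose roots spell $w$, with nodes as in the definition of a mobile, subject to (M2) and (M3). Its buds are unmarked. We regard the roots as siblings, so that $L(y)$ and $a(v)$ make sense.

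A \emph{closure} is a partition of the buds into pairs $(y_0,y)$ with conjugate letters and with $y_0\in L(y)$. The weight of a forest with a closure is the product of the following factors:
\begin{itemize}
\item $x_s+\alpha\,a(v)$ for each labeled vertex $v$ with letter $\gamma_s$;
\item $\alpha$ for each pair of buds;
\item $p_k$ (resp.\ $q_k$) for each white (resp.\ black) node of degree $k$.
\end{itemize}

\begin{Proposition}\label{prop:forest}
For every word $w$, the series $\langle w\rangle$ is the total weight of all forests on $w$ with a closure.
\end{Proposition}

\begin{proof}
The empty word gives $1$ on both sides. Formulas \eqref{eq:SD1}--\eqref{eq:dS} then determine the series $\langle w\rangle$, by induction first on the degree in $p,q$ and then on the length of $w$. So it is enough to check the same recursion for forests.

Let $y_0$ be the leftmost root, and let $w'$ be the word spelled by the other roots. Note that $L(y_0)$ is empty. There are three cases.

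Suppose that $y_0$ is a labeled vertex with letter $\gamma_s$. Then $a(y_0)=\deg_{\gamma_s}w'$. Deleting $y_0$ leaves an arbitrary closed forest on $w'$ and changes no other factor. This gives the first term of \eqref{eq:SD1}.

Suppose that $y_0$ is a bud with letter $z$. Its partner $y$ satisfies $y_0\in L(y)$, so $y$ is another root and has letter $\bar z$. Deleting both leaves an arbitrary closed forest on $w'$ with that occurrence of $\bar z$ erased. This gives the first term of \eqref{eq:SD2}.

Suppose that $y_0$ is white or black, and that its children spell $w''$. Deleting $y_0$ and promoting its children to roots leaves an arbitrary closed forest on $w''w'$. The relation $y'\in L(y)$ among the remaining nodes is unchanged. By \eqref{eq:dS}, this gives the last term of \eqref{eq:SD1} or \eqref{eq:SD2}.
\end{proof}

\subsection{Closing arguments}\label{sub:closing}

\begin{Lemma}\label{lem:closures}
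Mark each bud of a forest as opening or closing. The number of closures in which every pair $(y_0,y)$ has $y_0$ opening and $y$ closing is $\prod_{y\text{ closing}}a(y)$ if \textup{(M4)} holds, and is zero otherwise.
\end{Lemma}

\begin{proof}
Choose partners for the closing buds in depth-first order, from left to right. When we reach a closing bud $y$ with letter $z$, all closing buds in $L(y)$ have already been treated.

Let $y'$ be an earlier closing bud with letter $z$. If $y'\in L(y)$, then $L(y')\subset L(y)$, so the partner of $y'$ lies in $L(y)$. Otherwise $y'$ precedes the parent of $y$, and then $L(y')$ is disjoint from $L(y)$.

So exactly $a(y)$ partners remain available for $y$, whatever the earlier choices were. At the end, all opening buds have been used if and only if the second condition of (M4) holds.
\end{proof}

\begin{Lemma}\label{lem:degree}
The weight of a mobile of type $(\lambda,\mu)$, with $\lambda\vdash n$, is homogeneous of degree $d-1$ in $(u,\eps_1,\eps_2)$.
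\end{Lemma}

\begin{proof}
The closed paths of the white nodes have $mn$ steps in all. Each step corresponds either to a child with a letter $\gamma_s$ or $\zeta_f$, or to the appended fall of a white node with a letter $\bar\zeta_f$.

The nodes so obtained are the labeled vertices, the $\ell(\lambda)-1$ white nodes other than the root, the $\ell(\mu)$ black nodes, and the buds with a letter $\zeta_f$. By (M4), the last are as numerous as the closing buds. So the labeled vertices and closing buds together number $mn-\ell(\lambda)+1-\ell(\mu)=d-1$.
\end{proof}

\subsubsection{Proof of \eqref{eq:main1}}
Set $(\eps_1,\eps_2)=(-1,\alpha)$. A labeled vertex $v$ with letter $\gamma_s$ then contributes $x_s+\alpha\,a(v)$ to $\wt(T)$. Apply Proposition \ref{prop:forest} and Lemma \ref{lem:closures} to each word in \eqref{eq:Hbracket}, and attach a root carrying the corresponding path. We obtain
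\begin{equation}\label{eq:finiteN}
H_{\lambda,\mu}(u;\alpha)=\sum_T\wt(T)=N\sum_{T\in\Mob^0(\lambda,\mu)}\wt(T),
\end{equation}
where both sums are restricted to mobiles of type $(\lambda,\mu)$ staying below level $mN$.

For large $N$, this restriction is vacuous in the second sum. So \eqref{eq:main1} holds at $(\eps_1,\eps_2)=(-1,\alpha)$ for all large integers $u_0=N$, all $u_i>N-1$ and all $\alpha>0$. It therefore holds identically in $u$ and $\alpha$. By Lemma \ref{lem:degree}, both sides of \eqref{eq:main1} are homogeneous of degree $d$, so it holds for all $\eps_1,\eps_2$.

\subsubsection{Proof of \eqref{eq:main2}}
In the first sum of \eqref{eq:finiteN}, consider the mobiles that visit no level below $m$. Lowering all levels by $m$ matches them with the mobiles that stay below level $m(N-1)$. The weights agree once $u$ is replaced by $u-\one$. So their total weight is $H_{\lambda,\mu}(u-\one;\alpha)$.

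For large $N$, the remaining mobiles are exactly the members of $\Mob(\lambda,\mu)$. This is \eqref{eq:main2} at $(\eps_1,\eps_2)=(-1,\alpha)$, and we conclude as before. \qed

\subsubsection{Proof of Corollary \ref{cor:main}}
Positivity is immediate from \eqref{eq:main1}. For the symmetry we use Jack duality \cite[VI.10]{Mac}. With $\nu'$ the conjugate partition, it states that
\[
J^{(1/\alpha)}_{\nu'}(p)=(-\alpha)^{-|\nu|}J^{(\alpha)}_\nu(-\alpha p),\qquad j^{(1/\alpha)}_{\nu'}=\alpha^{-2|\nu|}j_\nu^{(\alpha)}.
\]
Substituting into \eqref{eq:Hdef} gives $H_{\lambda,\mu}(-u/\alpha;1/\alpha)=(-\alpha)^{-d}H_{\lambda,\mu}(u;\alpha)$. This says that $\Hfrak_{\lambda,\mu}(u;\alpha,-1)=\Hfrak_{\lambda,\mu}(u;-1,\alpha)$, and (i) follows by homogeneity.

For (ii), put $u=\one$ and $(\eps_1,\eps_2)=(-t,t)$ in \eqref{eq:main1}, and use \eqref{eq:CD}.

For (iii), put $u=\one$. By (i), the linear part in $(\eps_1,\eps_2)$ is $c(\eps_1+\eps_2)$ for some $c$. Evaluating at $(-1,2)$ shows that $c$ counts the constellations of Euler characteristic $1$. Only mobiles without buds contribute to the coefficient of $\eps_1$, and each contributes $\sum_vh(v)$. \qed

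\subsubsection{Remark}
In \eqref{eq:tau}, take $m=1$ and $q_k=\delta_{k2}$. Integrating term by term sets $\zeta_{(s,s-1)}=1$, turns $\zeta_{(s,s)}$ into a real Gaussian variable of variance $\alpha$, and sets the other $\zeta_f$ to zero. This leaves the tridiagonal matrix of \cite{DE}, in the conjugated form used in \cite{AAM}. So for the ensemble with density proportional to $|\Delta(x)|^\beta e^{-\beta\sum x_i^2/4}$, the joint cumulant of the power sums of orders $\lambda_1,\dots,\lambda_\ell$ is
\[
\alpha^{\ell-1}\,\frac{z_\lambda}{n}\,H_{\lambda,(2^{n/2})}(N;\alpha).
\]
Formula \eqref{eq:finiteN} expresses it, for every $N$ and $\beta$, as a sum of positive terms over plane trees.

\section{Proof of Theorem \ref{thm:product}}

\subsection{The Jack moments of $B$}
All minors of a bidiagonal matrix with nonnegative entries are nonnegative. By the Cauchy--Binet formula, the same is true of $B$. Such a matrix has real nonnegative eigenvalues \cite{GK}, and $\det B>0$. So the eigenvalues of $B$ are positive.

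Let $\mathcal D$ be the set of falls of the form $(s,s-m+1)$. A closed path of length $m$ has exactly one fall, and that fall lies in $\mathcal D$. Hence $\Bcal_1=\sum_{f\in\mathcal D}\bar\zeta_f$.

For a polynomial $F$ in the $\zeta_f$, the Gaussian expectation of $Fe^{\Bcal_1/\alpha}$ is the value of $F$ at the point where $\zeta_f=1$ for $f\in\mathcal D$ and $\zeta_f=0$ otherwise. At that point $\Acal_k$ becomes $\tr B^k$. Indeed, $U_i$ records the steps from residue $i-1$ to residue $i$, and $L$ records the steps from residue $m-1$ to residue $0$.

Now put $q_k=\delta_{k1}$ in \eqref{eq:tau}. Then $J_\nu(q)=1$ for every $\nu$, so by \eqref{eq:Cauchy}
\[
\sum_\nu\frac{J_\nu(p)}{j_\nu}\,\Ebold J_\nu(B)=\sum_\nu\frac{J_\nu(p)}{j_\nu}\prod_{i=0}^{m-1}[u_i]_\nu .
\]
Comparing coefficients gives the asserted moments. For $\beta\in\{1,2\}$, repeated use of \eqref{eq:HSS} shows that $\Ebold J_\nu(X^*X)$ has the same value.

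\subsection{From moments to laws}
These moments can grow too quickly to determine a law, so we first remove a common scale. Write $\Gamma_a$ for a gamma variable with shape $a$ and scale $1$, and put $r=m-1$. Spectra are listed in increasing order.

The squared Frobenius norm of $X_i$ is a multiple of a gamma variable, and it is independent of the direction of $X_i$. So the spectrum of $X^*X$ has the law of a product of $r$ independent gamma variables times an independent bounded random vector.

The same is true of $B$. Indeed, $\tr B^k$ is homogeneous of degree $rk$ in the $\gamma_s$, so the spectrum is homogeneous of degree $r$. The sum $\sum_s\gamma_s$ has the law of $\alpha\Gamma_A$ for some $A>0$, and it is independent of the proportions of its terms. By the Gauss multiplication formula, $\Gamma_A^r$ has the law of $r^r\prod_{j=0}^{r-1}\Gamma_{(A+j)/r}$ with independent factors.

Choose $c$ larger than all the shapes that have occurred. Each $\Gamma_a$ has the law of $\Gamma_c$ times an independent beta variable. So the two spectra have the laws of $\Pi\xi$ and $\Pi\tilde\xi$. Here $\Pi$ is a product of $r$ independent copies of $\Gamma_c$, and $\xi,\tilde\xi$ are bounded ordered real vectors independent of $\Pi$.

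Since $J_\nu$ is homogeneous, $\Ebold J_\nu(\xi)=\Ebold J_\nu(\tilde\xi)$ for all $\nu$. The $J_\nu$ span the symmetric polynomials, and these separate ordered real vectors. By the Stone--Weierstrass theorem, $\xi$ and $\tilde\xi$ have the same law. Hence so do the two spectra. \qed

\end{document}
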